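# A universal Gaussian coupling in the infinite urn scheme, with exact-variance concentration for occupancy counts and the missing mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throw $n$ balls independently into urns with arbitrary probabilities. Let $S_n$ be a sum over the urns of functions of their contents, each bounded by $b$. We prove that $S_n$ can be coupled with a standard Gaussian variable $Z$ so that
$$\bigl|S_n-\mathbb ES_n-\sqrt{\operatorname{Var}S_n}\,Z\bigr|\le Cb(1+Z^2),$$
where $C$ is an absolute constant. All occupancy counts therefore satisfy Bernstein's inequality with their exact variance, matching lower bounds in the Gaussian range, and an optimal Berry–Esseen bound, uniformly in the distribution and the sample size. An extension to unbounded summands covers the missing mass, whose best Bernstein scale we determine. It also gives a distribution-free, finite-sample justification of the normal confidence interval around the Good–Turing estimator. Finally, we characterize when Poissonization preserves the asymptotic variance of the number of distinct symbols.

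## 1. Introduction

Much of what a sample says about rare events is contained in a few counts: how many species or words were seen once, how many twice, and so on. Inference from these counts requires knowing how they fluctuate, preferably without assumptions on the unseen part of the population.

*Problem setting.* Let $p_1\ge p_2\ge\cdots$ be a probability distribution on finitely or countably many urns, and let $X_{n,j}$ be the content of urn $j$ after $n$ independent throws. This is the binomial setting. In the Poisson setting, the number of balls $N(t)$ is Poisson with mean $t$, and the contents $X_j(t)$ are independent. We abbreviate $Y_j=X_j(n)$, $N=N(n)$ and $\mu_j=np_j$.

An *additive statistic* and its Poisson version are
$$S_n=\sum_j f_j(X_{n,j}),\qquad S(t)=\sum_j f_j(X_j(t)).$$
The real functions $f_j$ may depend on $n$ and $p$. We assume that $\sum_j|f_j(0)|$ and $\sum_j\mathbb E[|f_j(Y_j)|+f_j(Y_j)^2]$ are finite. For uniformly bounded functions, the first condition implies the second. The main examples are the number $K_n$ of occupied urns, the numbers $K_{n,r}$ and $K_{n,\bar r}$ of urns with exactly and at least $r$ balls, and the missing mass
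$$M_{n,0}=\sum_jp_j\mathbb I_{\{X_{n,j}=0\}}.$$
The Poisson versions of $K_n$ and $K_{n,r}$ are written $K(t)$ and $K_r(t)$.

*Contributions.* Ben-Hamou, Boucheron and Ohannessian [5] proved Bernstein inequalities for these examples, with variance proxies obtained from negative association and the Efron–Stein inequality. They showed that the proxies have the right order under regular variation, but can be far too large otherwise. With $n^2$ equiprobable urns, for instance, $\operatorname{Var}K_n$ is bounded and its proxy is of order $n$. They also raised the question of what is lost by Poissonization.

We show that the true variance governs the fluctuations of every bounded additive statistic, under every distribution. Neither monotonicity nor regular variation is needed. The result is a quantile coupling, so it gives concentration inequalities, lower bounds and rates of normal approximation together.

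*Organization.* Section 2 summarizes the results and earlier work. Section 3 states the distribution-free theorems, and Section 4 specializes them to regular variation. Section 5 treats the Good–Turing estimator. Section 6 discusses Poissonization. All proofs are in Section 7.

## 2. Summary of results

*Terminology.* The letters $C,c$ denote positive absolute constants, which may change between occurrences. We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$. The quantile of a variable $W$ at level $\Phi(x)$ is $q_W(x)$. After adjoining an independent uniform variable to the probability space, one can write $W=q_W(Z)$ with $Z$ standard Gaussian.

We say that $W$ satisfies *Bernstein's inequality with variance $v$ and scale $\beta$* if, for both signs and all $s>0$,
$$\mathbb P\{\pm(W-\mathbb EW)>\sqrt{2vs}+\beta s\}\le e^{-s}.$$

For an additive statistic, put
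$$\sigma^2=\operatorname{Var}S_n,\quad V=\operatorname{Var}S(n),\quad \kappa=\frac{\operatorname{Cov}(S(n),N)}n,$$
$$\tau^2=V-n\kappa^2=\sum_j\operatorname{Var}\bigl(f_j(Y_j)-\kappa Y_j\bigr).$$
Thus $\tau$ is the $L^2$ distance from $S(n)$ to the affine functions of $N$. As a function of the statistic, it is a seminorm bounded by $\sqrt V$.

*Main results.* If $|f_j|\le b$, the quantile of $S_n$ at level $\Phi(x)$ is $\mathbb ES_n+\sigma x$ up to an error $Cb(1+x^2)$. Moreover, $|\sigma-\tau|\le Cb$. For the missing mass we identify an explicit scale $b_n$, of order between $1/n$ and $(\log n)/n$, at which Bernstein's inequality holds with the exact variance. This scale is optimal up to an absolute factor and an additive term $1/n$.

*Historical notes and related work.* Karlin [13] proved central limit theorems under regular variation, and later work is surveyed in [10]. Concentration of the missing mass was studied in [17, 6, 5, 23], using variance proxies. Limit theorems for the Good–Turing estimator include [8, 25, 9].

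Sharp normal approximations have mostly been obtained one statistic at a time. For $K_n$, see Englund [7], Quine and Robinson [22], and the distribution-free local limit theorem of Hwang and Janson [12]. Penrose [21] treats $K_{n,1}$. For $r\ge2$ and $m$ equiprobable urns, Bartroff and Goldstein [4] obtain the Berry–Esseen bound $C_r(1+(n/m)^3)/\sigma$. Barbour [1] obtains optimal orders for $K_{n,r}$ in total variation and locally, with constants depending on $r$, once $n$ exceeds a threshold depending on $p$ and $r$.

For general additive statistics, the variance $\tau^2$ is classical [11, 20]. Mirakhmedov gives large deviation estimates [18] and Berry–Esseen bounds [19] suited to schemes whose urn probabilities all tend to zero. As noted in [19, Remark 3.2], the latter do not cover a fixed distribution. Couplings of the form studied here originate with Komlós, Major and Tusnády [14]; see [16] for a survey and [15] for recent results under bounded-difference conditions.

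Our proof uses Cramér's change of measure, Bartlett's formula for conditional characteristic functions [3], and band-limited majorants [24]. Discarding heavy urns to relax the constraint on the total is an idea used in [1, 2]. The new point is that discarding the summand of *one* urn suffices. Its Poisson characteristic function forces the decay needed for all the other urns, whatever their probabilities, and it does so uniformly under exponential tilts.

## 3. Distribution-free Gaussian approximation

### 3.1. Occupancy counts

**Theorem 3.1.** *Let $n\ge1$, let $p$ be any distribution, and suppose $|f_j|\le b$ for all $j$. Then*
$$|q_{S_n}(x)-\mathbb ES_n-\sigma x|\le Cb(1+x^2)\qquad(x\in\mathbb R).$$
*In particular, there is a standard Gaussian $Z$ such that, almost surely,*
$$|S_n-\mathbb ES_n-\sigma Z|\le Cb(1+Z^2).$$
*Moreover, $|\mathbb ES_n-\mathbb ES(n)|+|\sigma-\tau|\le Cb$.*

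**Corollary 3.2.** *Under the same assumptions, with $\sigma>0$:*

1. *$S_n$ satisfies Bernstein's inequality with variance $\sigma^2$ and scale $Cb$.*
2. *$\sup_x|\mathbb P\{S_n-\mathbb ES_n\le\sigma x\}-\Phi(x)|\le Cb/\sigma$.*
3. *If $x\ge0$ and $1+x\le c\sigma/b$, then for both signs*
$$\left|\log\frac{\mathbb P\{\pm(S_n-\mathbb ES_n)>\sigma x\}}{\bar\Phi(x)}\right|\le \frac{Cb(1+x^3)}\sigma.$$

These statements apply with $b=1$ to the number of urns whose content lies in any prescribed set of positive integers. For $K_{n,r}$, the standard deviation is within $C$ of the square root of
$$\tau^2=\mathbb EK_r(n)-4^{-r}\binom{2r}r\mathbb EK_{2r}(2n)-\frac{\bigl(r\mathbb EK_r(n)-(r+1)\mathbb EK_{r+1}(n)\bigr)^2}n.$$

An integer-valued variable is at Kolmogorov distance at least $c/(1+\sigma)$ from any continuous law. The rate in part 2 is therefore optimal. Along any sequence of urn schemes, such a count is asymptotically normal if and only if its variance diverges. There is also a local version.

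**Theorem 3.3.** *For every $p$, $n$ and $r\ge2$ with $\sigma^2=\operatorname{Var}K_{n,r}>0$,*
$$\sup_{k\in\mathbb Z}\left|\mathbb P\{K_{n,r}=k\}-\frac1\sigma\Phi'\Bigl(\frac{k-\mathbb EK_{n,r}}\sigma\Bigr)\right|\le\frac C{\sigma^2}.$$

The restriction $r\ge2$ is necessary. With about $n^{7/4}$ equiprobable urns, $n-K_{n,1}$ has diverging variance but is even with probability tending to one.

### 3.2. Unbounded summands

The missing mass has summands that are large on rare events. The following condition allows for this.

**Definition.** For $b>0$, let
$$\gamma_j(t)=\mathbb E\bigl[e^{|f_j(X_j(t))|/b};\ |f_j(X_j(t))|>b\bigr].$$
We call $b$ *admissible* if $\mathbb Ee^{|f_1(X_{n,1})|/b}\le4$ and there is $\delta\in(0,1/2]$ such that $V\le\delta^2nb^2$ and
$$\sup_j\gamma_j(t)\le1,\qquad \sum_j\gamma_j(t)\le1+\frac{\tau^2}{b^2}\qquad\text{whenever }|t-n|\le\delta n.$$

**Theorem 3.4.** *If $b$ is admissible, there is a standard Gaussian $Z$ such that*
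$$|S_n-\mathbb ES(n)-\tau Z|\le Cb(1+Z^2)+|f_1(X_{n,1})|.\tag{3.1}$$
*Furthermore, $|\mathbb ES_n-\mathbb ES(n)|+|\sigma-\tau|\le Cb$, so (3.1) also holds with $\mathbb ES_n$ and $\sigma$. The statistic satisfies Bernstein's inequality with variance $\sigma^2$ and scale $Cb$.*

### 3.3. Missing mass

For $M_{n,0}$, the quantity $\tau^2$ equals
$$\tau_n^2=\sum_jp_j^2e^{-\mu_j}(1-e^{-\mu_j})-n\Bigl(\sum_jp_j^2e^{-\mu_j}\Bigr)^2.$$
Define
$$R_n(b)=\sum_{j:\,p_j>b}e^{-(n-2/b)p_j},\qquad b_n=\min\Bigl\{b\ge\frac4n:\ R_n(b)\le1+\frac{\tau_n^2}{b^2}\Bigr\}.$$
The minimum exists by right-continuity. Let $\vec\nu(x)=|\{j:p_j\ge x\}|$ and
$$L_n=4+2\log\bigl(1+\vec\nu(1/n)\bigr)\le4+2\log(1+n).$$

**Theorem 3.5.** *For every $p$ and $n$:*

1. *We have $b_n\le L_n/n$, and $M_{n,0}$ satisfies Bernstein's inequality with variance $\operatorname{Var}M_{n,0}$ and scale $Cb_n$. There is a standard Gaussian $Z$ such that, whenever the first urn is occupied,*
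$$\bigl|M_{n,0}-\mathbb EM_{n,0}-\sqrt{\operatorname{Var}M_{n,0}}\,Z\bigr|\le Cb_n(1+Z^2).$$
2. *Conversely, if $M_{n,0}$ satisfies Bernstein's inequality with variance $\operatorname{Var}M_{n,0}$ and scale $\beta$, then $b_n\le C(\beta+1/n)$.*

The logarithm cannot be removed in general. For $m$ equiprobable urns with $4\le n/m\le\log m$, the definition gives $b_n=1/m$.

## 4. Regular variation

Suppose $\vec\nu(1/\cdot)$ is regularly varying with index $\alpha\in(0,1]$. The right-tail variance factor of [5] then exceeds $\operatorname{Var}M_{n,0}$ by the asymptotic factor $2/(\alpha(1-2^{\alpha-2}))$. Theorem 3.5 removes this loss and keeps a scale of order $1/n$.

**Corollary 4.1.** *Fix $p$ and suppose that $\mathbb EK_2(n/4)/(1+\mathbb EK_4(2n))$ is bounded. Then $nb_n$ is bounded. This holds under regular variation with index $\alpha\in(0,1]$. It also holds when $\vec\nu(1/\cdot)$ is in de Haan's class $\Pi$ with an auxiliary function tending to infinity.*

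By part 2 of Theorem 3.5, boundedness of $nb_n$ is the exact condition for Bernstein's inequality with the true variance and scale $O(1/n)$.

## 5. Applications

The Good–Turing estimator of the missing mass is $G_{n,0}=K_{n,1}/n$. Esty's asymptotic confidence interval [8] is $G_{n,0}\pm z\sqrt{\hat v_n}/n$, where
$$\hat v_n=K_{n,1}+2K_{n,2}-K_{n,1}^2/n.$$

**Theorem 5.1.** *For every $p$ and $n$, there is a standard Gaussian $Z$ such that*
$$\mathbb P\bigl\{|n(G_{n,0}-M_{n,0})-\sqrt{\hat v_n}\,Z|>CL_ns\bigr\}\le e^{-s}\qquad(s\ge1).$$

Hence the interval centred at $G_{n,0}$ with half-width
$$\frac{z\sqrt{\hat v_n}+Cs\log(n+1)}n$$
covers $M_{n,0}$ with probability at least $\mathbb P\{|Z|\le z\}-e^{-s}$. If the second term is subtracted instead, the coverage is at most $\mathbb P\{|Z|\le z\}+e^{-s}$. Esty's interval thus has the correct width under every distribution, up to this additive term.

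## 6. Discussion

### 6.1. The cost of Poissonization

By Theorem 3.1, Poissonization changes the standard deviation of a bounded statistic by at most $Cb$, once the linear dependence on $N$ has been removed. When the variance is small, a relative comparison needs a separate argument. Necessary and sufficient conditions for $\operatorname{Var}K_n\sim\operatorname{Var}K(n)$ were asked for in [5, Section 6.1], following a sufficient condition from [10].

**Proposition 6.1.** *For a fixed distribution, $\operatorname{Var}K_n/\operatorname{Var}K(n)\to1$ if and only if the support is infinite and*
$$p_j\log\sum_{k>j}p_k\longrightarrow0.$$

### 6.2. Limitations

We have not computed the absolute constants, so the explicit inequalities of [5] remain the ones to use numerically. Our Bernstein inequalities are tail bounds, whereas [5] mostly bounds log-Laplace transforms. The coupling concerns one statistic at one sample size, and we do not construct it jointly in $n$.

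## 7. Proofs

### 7.1. Fundamental techniques

#### 7.1.1. One urn under an exponential tilt

Let $Y$ be Poisson with mean $\mu$, and let $f=f(Y)$. Put $\Gamma=\{|f|\le1\}$, and suppose that $\gamma=\mathbb E[e^{|f|};\Gamma^c]\le1$. Let $|\lambda|\le\lambda_0$, where $\lambda_0\le1/8$ is a small absolute constant. Write $\tilde{\mathbb E}$ for expectation under the density $\rho=e^{\lambda f}/\mathbb Ee^{\lambda f}$. Since $\mathbb Ee^{|f|}\le4$,
$$\rho\le2e^{|f|/8},\qquad \rho\ge\tfrac14\ \text{on }\Gamma,\qquad \mathbb E(\rho-1)^2\le C\lambda^2.\tag{7.1}$$
By Cauchy–Schwarz, $\tilde{\mathbb E}f^4\le C$ and $|\tilde{\mathbb E}Y-\mu|\le C|\lambda|\sqrt\mu$. For $\mu\ge1$ we also get
$$\tilde{\mathbb E}(Y-\mu)^4\le C\mu^2,\qquad |\widetilde{\operatorname{Var}}\,Y-\mu|\le C|\lambda|\mu.\tag{7.2}$$

For $h\in\mathbb R^2\setminus\{0\}$, set $|h|=\max(|h_1|,|h_2|)$ and
$$\zeta=h_1(f-\tilde{\mathbb E}f),\quad \ell=h_2(Y-\tilde{\mathbb E}Y),\quad \eta=\zeta+\ell,$$
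$$v=\tilde{\mathbb E}\eta^2,\qquad w=v+|h|^2\gamma.$$
Then
$$v\le C\bigl(\mu h_2^2+(\mu\wedge1)h_1^2+|h|^2\gamma\bigr).\tag{7.3}$$
For $\mu\ge1$ this follows from (7.2). For $\mu<1$, splitting on $\Gamma$ gives $\tilde{\mathbb E}Y^2\le3\mathbb EY^2+\mathbb EY^4+\gamma$. With $Y'$ an independent copy of $Y$, the same splitting gives $\tilde{\mathbb E}(f(Y)-f(Y'))^2\le C(\mathbb P\{Y\ne Y'\}+\gamma)$. Both bounds are at most $C(\mu+\gamma)$.

**Lemma 7.1.** *(a) For every $A\ge1$ there are $C_A,c_A>0$ such that $|h_2|\sqrt\mu\le A|h|$ implies*
$$v\le C_A|h|^2,\qquad \tilde{\mathbb E}\bigl[\eta^2e^{c_A|\eta|/|h|}\bigr]\le C_Aw.$$

*(b) There is an absolute $A_0\ge1$ such that $|h_2|\sqrt\mu\ge A_0|h|$ implies, with $u=\mu h_2^2$,*
$$|v-u|\le C(|h|\sqrt u+|\lambda|u)\le u/2,\qquad \tilde{\mathbb E}(\eta^2-\ell^2)^2\le C|h|^2v.$$

*Proof.* (a) By homogeneity, take $|h|=1$. Let $D=h_2(Y-\mu)$ and $m=\tilde{\mathbb E}(h_1f+D)$, so that $|m|\le C_A$. Put $B=A+|m|+2$ and $\Lambda=\{|D|>B\}$. On $\Lambda\cap\Gamma$ we have $|\eta|\ge1$. By (7.1), $\mathbb P(\Lambda)\le4v+\gamma$.

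If $h_2\ne0$, put $y=B/|h_2|\ge\max(1,\sqrt\mu)$. Moving outwards from $[\mu-y,\mu+y]$, successive Poisson probabilities have ratio at most $\mu/(\mu+y)\le e^{-1/(2y)}$. On each side, the overshoot is therefore dominated by a geometric variable with this ratio. Consequently
$$\mathbb E[e^{|D|/(4B)};\Lambda]\le4\mathbb P(\Lambda)\le16w.$$
This also holds when $h_2=0$, since $\Lambda$ is then empty.

For $c_A$ small enough,
$$\rho\,\eta^2e^{c_A|\eta|}\le C_A\bigl(e^{|f|}+e^{|D|/(4B)}\bigr).$$
The right side has expectation at most $C_A$, which bounds $v$. Its integral over $\Gamma^c\cup\Lambda$ is at most $C_Aw$. On the remaining event $|\eta|\le C_A$, so that event contributes at most $C_Av$.

(b) Here $\mu\ge1$ and $|h|\le\sqrt u/A_0$. Under the tilted law, $\|\zeta\|_4\le C|h|$, $\|\ell\|_4\le C\sqrt u$ and $|\tilde{\mathbb E}\ell^2-u|\le C|\lambda|u$. Apply Hölder's inequality to $\eta^2-\ell^2=\zeta(\zeta+2\ell)$, and take $A_0$ large and $\lambda_0$ small. ∎

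**Lemma 7.2.** *Let $\varphi=\tilde{\mathbb E}e^{i\eta}$.*

*(a) For all $h$, $|\varphi-e^{-v/2}|\le C(|h|+|\lambda|)w$.*

*(b) For $\lambda_0$ small enough, there are absolute $\gamma_0\in(0,1]$ and $C_1\ge1$ such that, if $\gamma\le\gamma_0$, $|h_1|\le\lambda_0$ and $|h_2|\le\pi$, then*
$$|\varphi|\le\exp\bigl(-c\min\{1,(v-C_1|h|^2\gamma)_+\}\bigr).$$

*Proof.* (a) Put $F(y)=e^{iy}-1-iy+y^2/2$ and $F_0(v)=e^{-v/2}-1+v/2$. We must bound $\tilde{\mathbb E}F(\eta)-F_0(v)$. We use
$$|F(y)|\le y^2\wedge|y|^3,\qquad |F'(y)|\le2|y|\wedge y^2,\qquad 0\le F_0'(v)\le1\wedge\sqrt v.$$
If $|h_2|\sqrt\mu\le A_0|h|$, Lemma 7.1(a) bounds both terms by $C|h|w$.

Otherwise, take $u$ and $D$ as in the preceding proof. The difference $\ell-D$ is a constant of size at most $C|\lambda|\sqrt u$. Using (7.1) and (7.2),
$$\begin{aligned}
|\tilde{\mathbb E}F(\eta)-\tilde{\mathbb E}F(\ell)|&\le\tilde{\mathbb E}\bigl[|\zeta|(|\ell|+|\zeta|)^2\bigr]\le C|h|u,\\
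|\tilde{\mathbb E}F(\ell)-\mathbb EF(D)|&\le2|\ell-D|\,\tilde{\mathbb E}(|\ell|+|D|)+\mathbb E[|\rho-1|D^2]\le C|\lambda|u,\\
|\mathbb EF(D)-F_0(u)|&=\bigl|e^{\mu(e^{ih_2}-1-ih_2)}-e^{-u/2}\bigr|\le|h|u.
\end{aligned}$$
Finally, Lemma 7.1(b) gives $|F_0(u)-F_0(v)|\le C(|h|+|\lambda|)u$ and $u\le2v$.

(b) Choose $c_1$ so that the bound in (a) is at most $w/8$ when $|h|,|\lambda|\le c_1$, and require $\lambda_0\le c_1$. If $|h|\le c_1$ and $v\le1$, then $|\varphi|\le1-v/4+|h|^2\gamma/8$, which suffices.

For the other cases, write $1-|\varphi|^2=\tilde{\mathbb E}[1-\cos(\eta-\eta')]$, with $\eta'$ an independent copy. Restrict both copies to $\Gamma$, and use (7.1) together with $1-\cos(x+y)\ge(1-\cos x-y^2)/2$. Since $\mathbb E\cos(h_2(Y-Y'))=e^{-2\mu(1-\cos h_2)}$, we obtain
$$16(1-|\varphi|^2)\ge c(1\wedge\mu h_2^2)-4h_1^2(1\wedge\mu)-2\gamma.$$
Take $\lambda_0$ and $\gamma_0$ small. If $v>1$, then (7.3) forces $\mu h_2^2\ge c$, and hence $1-|\varphi|^2\ge c$. If $v\le1$ and $|h|>c_1$, then $|h_2|>c_1$, and so $1-|\varphi|^2\ge c(1\wedge\mu)-\gamma$. By (7.3), this is at least $cv-C|h|^2\gamma$. ∎

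#### 7.1.2. Smoothing

**Lemma 7.3.** *Let $Q$ be a finite measure on $\mathbb R$. Let $g$ be left-continuous and integrable, with total variation at most $2$. For $R>0$,*
$$\Bigl|\int g\,dQ-\int g\,d\Phi\Bigr|\le\frac CR+C\Bigl(\|g\|_1+\frac1R\Bigr)\int_{-R}^R|\hat Q(s)-e^{-s^2/2}|\,ds.$$

*Proof.* Let $\chi$ be the probability density proportional to $(\sin(y/4)/y)^4$. It has finite variance, and its Fourier transform vanishes outside $[-1,1]$. Put $\chi_R(y)=R\chi(Ry)$ and $\omega=\chi*(1+y^2)^{-1}$, so that $\omega(y)\ge c/(1+y^2)$. Chebyshev's inequality gives
$$|g-g*\chi_R|(y)\le C\int\omega(R(y-s))\,|dg|(s).$$
Add the right side to $g*\chi_R$, or subtract it. This gives continuous functions $g_-\le g\le g_+$ with spectra in $[-R,R]$ and $\|g_\pm-g\|_1\le C/R$. Apply Fourier inversion to $g_\pm$. ∎

### 7.2. The coupling

The main work is the following normalized statement, in which the heaviest urn does not contribute to the statistic. Put $\varepsilon_0=\min(\gamma_0,1/(8C_1))$.

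**Proposition 7.4.** *Consider finitely many urns, with $f_1=0$. Suppose that $V\le\delta^2n$ for some $\delta\in(0,1/2]$ and that, with $b=1$,*
$$\max_j\gamma_j(t)\le\varepsilon_0,\qquad\sum_j\gamma_j(t)\le\varepsilon_0(1+\tau^2)\qquad(|t-n|\le\delta n).$$
*Then $W=S_n-\mathbb ES(n)$ satisfies $|q_W(x)-\tau x|\le C(1+x^2)$ for all $x$.*

*Proof.* We choose small absolute constants $\varepsilon_1$ and then $\varepsilon_2$, and afterwards a large constant $\tau_0\ge10/\varepsilon_2$. Steps 1–6 assume $\tau\ge\tau_0$. Note that $\tau^2\le V\le n$. All $O(\cdot)$ terms in this proof have absolute constants.

**Step 1: tilting.** The vector
$$U=\Bigl(\frac{S(n)-\mathbb ES(n)-\kappa(N-n)}\tau,\ \frac{N-n}{\sqrt n}\Bigr)$$
is centred, with identity covariance. Given $N=n$, the variable $U_1$ has the law of $W/\tau$. For $k\in\mathbb R^2$, up to an additive constant,
$$k\cdot U=\sum_j\bigl(h_1f_j(Y_j)+h_2Y_j\bigr),\qquad h=h(k)=\Bigl(\frac{k_1}\tau,\ \frac{k_2}{\sqrt n}-\frac{\kappa k_1}\tau\Bigr).$$
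Write $\|\cdot\|$ for Euclidean and operator norms. Since $\kappa^2+\tau^2/n=V/n\le\delta^2$, we have $|h_2|\le\delta\|k\|/\tau$ and $|h|\le\|k\|/\tau$.

For $\|a\|\le\varepsilon_1\tau$, let $\Psi(a)=\log\mathbb Ee^{a\cdot U}$, and let $\mathbb P_a$ have density $e^{a\cdot U-\Psi(a)}$. Under $\mathbb P_a$ the urns are independent. Urn $j$ has the tilted law of Section 7.1.1, with
$$\lambda=h_1(a),\qquad\mu=tp_j,\qquad t=ne^{h_2(a)}.$$
For small $\varepsilon_1$, we have $|\lambda|\le\lambda_0$ and $|t-n|\le\delta n$.

Let $H(a)=\nabla^2\Psi(a)$, the covariance matrix of $U$ under $\mathbb P_a$. Attach an index $j$ to the quantities of Section 7.1.1, taken in the direction $h=h(k)$. Then
$$\sum_jv_j=k^{\mathsf T}H(a)k,\qquad \sum_j|h|^2\gamma_j\le2\varepsilon_0\|k\|^2.\tag{7.4}$$

**Step 2: stability of the covariance.** We claim that
$$\|H(a)-I\|\le C\|a\|/\tau.\tag{7.5}$$
Fix a unit vector $k$, and let $\mathcal L=\{j:|h_2|\sqrt{np_j}\ge2A_0|h|\}$. Along the path $\mathbb P_{sa}$, $0\le s\le1$, Lemma 7.1(b) applies to the urns of $\mathcal L$. Lemma 7.1(a), with $A=3A_0$, applies to the others. Redefine $\ell_j=0$ for $j\notin\mathcal L$. In both cases,
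$$\mathbb E_{sa}(\eta_j^2-\ell_j^2)^2\le C|h|^2w_j.$$

Let $\alpha_j$ be $h_1(a)f_j(Y_j)+h_2(a)Y_j$, centred under $\mathbb P_{sa}$. Differentiating the variances, and using Cauchy–Schwarz and (7.4), gives
$$\begin{aligned}
\Bigl|\frac d{ds}\sum_j(v_j-\mathbb E_{sa}\ell_j^2)\Bigr|
&=\Bigl|\sum_j\mathbb E_{sa}[\alpha_j(\eta_j^2-\ell_j^2)]\Bigr|\\
&\le C|h|\bigl(a^{\mathsf T}H(sa)a\bigr)^{1/2}\Bigl(\sum_jw_j\Bigr)^{1/2}
\le\frac{C\|a\|}\tau\bigl(1+\|H(sa)\|\bigr).
\end{aligned}$$
The subtracted part is controlled directly. By (7.2) and Lemma 7.1(b) at $s=0$,
$$\sum_j\mathbb E_{sa}\ell_j^2=\bigl(1+O(\|a\|/\tau)\bigr)\sum_{j\in\mathcal L}h_2^2np_j,\qquad\sum_{j\in\mathcal L}h_2^2np_j\le2.$$
Integrating and taking the supremum over $k$, we get
$$\|H(sa)-I\|\le\frac{C\|a\|}\tau\Bigl(1+\int_0^s\|H(s'a)-I\|\,ds'\Bigr).$$
Gronwall's lemma proves (7.5). Decrease $\varepsilon_1$ so that $\|H(a)-I\|\le1/2$.

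**Step 3: the characteristic function.** Suppose $|h_1(k)|\le\lambda_0$ and $|h_2(k)|\le\pi$. We claim that
$$\bigl|\mathbb E_ae^{ik\cdot(U-\mathbb E_aU)}-e^{-\|k\|^2/2}\bigr|\le C\,\frac{1+\|a\|}\tau\,e^{-c\|k\|}.\tag{7.6}$$
Since $f_1=0$, the first urn is exactly Poisson under $\mathbb P_a$, and $v_1=tp_1h_2^2$. Its explicit characteristic function gives
$$|\varphi_1|\le e^{-cv_1},\qquad|\varphi_1-e^{-v_1/2}|\le|h|v_1e^{-cv_1}.$$
For $j\ge2$, put $d_j=\min\{1,(v_j-C_1|h|^2\gamma_j)_+\}$. By Lemma 7.2(b), both $|\varphi_j|$ and $e^{-v_j/2}$ are at most $e^{-cd_j}$.

Now we use that the first urn is the heaviest. By (7.3), $v_j\le C(1+v_1)$ for every $j$. Together with (7.4), this yields
$$T:=1+v_1+\sum_{j\ge2}d_j\ \ge\ \frac{\sum_j(v_j-C_1|h|^2\gamma_j)}{C(1+v_1)}\ \ge\ \frac{c\|k\|^2}{T}.$$
Thus $T\ge c\|k\|$.

Telescope the difference of the two products below. Omitting one factor with $j\ge2$ costs only a constant, because $d_j\le1$. Lemma 7.2(a) gives
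$$\Bigl|\prod_j\varphi_j-\prod_je^{-v_j/2}\Bigr|\le C(|h|+|\lambda|)e^{-cT}\sum_jw_j\le C\,\frac{\|k\|+\|a\|}\tau\,\|k\|^2e^{-c\|k\|}.$$
The second product is $\exp(-k^{\mathsf T}H(a)k/2)$. Replacing $H(a)$ by $I$ with (7.5) proves (7.6).

**Step 4: conditioning on the sample size.** Suppose $\mathbb E_aU_2=0$, and define
$$Q_a(dy)=\sqrt{2\pi n}\ \mathbb P_a\{U_1-\mathbb E_aU_1\in dy,\ N=n\}.$$
Fourier inversion in $N$ gives
$$\hat Q_a(k_1)=\frac1{\sqrt{2\pi}}\int_{\{k_2:\,|h_2(k)|\le\pi\}}\mathbb E_ae^{ik\cdot(U-\mathbb E_aU)}\,dk_2.$$
For $|k_1|\le\lambda_0\tau$, the interval of integration contains $[-\sqrt n,\sqrt n]$. Since $\tau^2\le n$, (7.6) implies
$$|\hat Q_a(k_1)-e^{-k_1^2/2}|\le C\,\frac{1+\|a\|}\tau\,e^{-c|k_1|}\qquad(|k_1|\le\lambda_0\tau).\tag{7.7}$$
In particular, $Q_a(\mathbb R)\le C$.

**Step 5: tail probabilities.** Let $0\le x\le\varepsilon_2\tau$ and $z=x+1$. Minimize $\Psi(a)-za_1$ over $\|a\|\le\varepsilon_1\tau$. Since $\Psi(a)\ge\|a\|^2/4$, the minimizer satisfies $\|a\|\le4z$, so it is interior when $\varepsilon_2$ is small. Hence $\mathbb E_aU=(z,0)$. Integrating (7.5) gives
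$$a=(z,0)+O(z^2/\tau),\qquad\Psi(a)=z^2/2+O(z^3/\tau).$$
We take $\varepsilon_2$ small enough that $a_1\ge0.9z$ and $\Psi(a)\le0.6z^2$.

Put $g_s(y)=e^{-s(y+1)}\mathbb I_{\{y>-1\}}$ and $J(s)=\int g_s\,d\Phi$. Changing measure, for $W$ and for a Gaussian variable, we find
$$\mathbb P\{W>\tau x\}=\frac{e^{\Psi(a)-a_1x}}{\sqrt{2\pi n}\,\mathbb P\{N=n\}}\int g_{a_1}\,dQ_a,\qquad \bar\Phi(x)=e^{z^2/2-zx}J(z).$$
The denominator is $1+O(1/n)$. Also $\|g_s\|_1=1/s$, $|J'(s)|\le s^{-2}$ and $J(z)\ge c/z$. Lemma 7.3 with $R=\lambda_0\tau$, together with (7.7), gives
$$\int g_{a_1}\,dQ_a=J(a_1)+O(1/\tau)=J(z)\bigl(1+O(z/\tau)\bigr).$$
For $\varepsilon_2$ small, it follows that
$$\mathbb P\{W>\tau x\}=\bar\Phi(x)\exp\bigl(O((1+|x|)^3/\tau)\bigr).\tag{7.8}$$
The same holds for $-W$. Taking complements extends (7.8) to $-1\le x\le\varepsilon_2\tau$.

For $x\ge\varepsilon_2\tau$, keep the tilt chosen at $\varepsilon_2\tau$, for which $z\le1.1x$. Then $\mathbb P\{W>\tau x\}\le Ce^{\Psi(a)-a_1x}\le Ce^{-c\tau x}$. Thus
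$$\mathbb P\{|W|>y\}\le Ce^{-cy}\qquad(y\ge\varepsilon_2\tau^2).\tag{7.9}$$

**Step 6: quantiles.** This step follows the standard argument [14, 16]. Let $x\ge0$ and $\Delta=B(1+x)^2/\tau$, where $B$ is a large absolute constant. Suppose first that $1+x\le\tau\min(\varepsilon_2,1/B)/2$. Then $\Delta\le(1+x)/2$, and (7.8) applies at $x\pm\Delta$ with logarithmic error $O((1+x)^3/\tau)$, uniformly in $B$. On $[x-\Delta,x+\Delta]$ we have $-(\log\bar\Phi)'\ge c(1+x)$. For $B$ large, therefore,
$$\mathbb P\{W>\tau(x+\Delta)\}<\bar\Phi(x)<\mathbb P\{W>\tau(x-\Delta)\}.$$
Every quantile at level $\Phi(x)$ is then within $B(1+x)^2$ of $\tau x$. Negative $x$ are treated by considering $-W$.

In the remaining range, $1+|x|\ge c\tau$. By (7.9) and $\bar\Phi(|x|)\ge ce^{-x^2}$,
$$|q_W(x)|+\tau|x|\le C(\tau^2+x^2)\le C(1+x^2).$$

**Step 7: bounded variance.** Suppose $\tau<\tau_0$. Define
$$\xi_j(y)=f_j(y)-\mathbb Ef_j(Y_j)-\kappa(y-\mu_j),$$
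so that $W=\sum_j\xi_j(X_{n,j})$. The triangle inequality in $L^2$ gives $|\kappa|\sqrt{\mu_j}\le\tau_0+2$. Apply Lemma 7.1(a) with $\lambda=0$ and $h=(1,-\kappa)$. It gives $\mathbb Ee^{s\xi_j(Y_j)}\le e^{Cs^2w_j}$ for $|s|\le c$, and here $\sum_jw_j\le C$.

Split the urns into three groups: urn $1$, the even indices, and the odd indices from $3$ on. Each of the last two groups has mass at most $1/2$. For such a group, of mass $P$, the density of the binomial-setting contents with respect to the Poisson contents is at most
$$\frac{\sup_l\mathbb P\{\operatorname{Poisson}(n(1-P))=l\}}{\mathbb P\{N=n\}}\le C.$$
For urn $1$, the function $\xi_1$ is affine, and the binomial Laplace transform is at most the Poisson one. Hölder's inequality gives $\mathbb Ee^{c|W|}\le C$. Hence $|q_W(x)|+\tau|x|\le C(1+x^2)$. ∎

*Proof of Theorem 3.4.* Set $f_j=0$ for $j=1$ and for $j>J$, and merge these urns into one. The merged urn is the heaviest, and $V$ has not increased. Since $\mathbb Ef_1(Y_1)^2\le2b^2$, the new value $\tau'$ satisfies $|\tau'-\tau|\le2b$ for large $J$.

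Replacing $b$ by $Bb$, with $B\ge1$, multiplies each $\gamma_j(t)$ by at most $e^{1-B}$. Also
$$1+\tau^2/b^2\le9B^2\bigl(1+\tau'^2/(Bb)^2\bigr).$$
Choose $B$ with $9B^2e^{1-B}\le\varepsilon_0$. Proposition 7.4 then applies to the truncated statistic divided by $Bb$.

Let $J\to\infty$. The truncated statistic converges almost surely to $S_n'=S_n-f_1(X_{n,1})$, and its Poisson mean converges. Quantile functions converge at continuity points of the limit. Since $|\mathbb Ef_1(Y_1)|\le2b$, we obtain
$$|q_{S_n'}(x)-\mathbb ES(n)-\tau x|\le Cb(1+x^2).\tag{7.10}$$
Writing $S_n'=q_{S_n'}(Z)$ proves (3.1). The right side of (3.1) has $L^2$ norm at most $Cb$, which gives the comparisons of means and standard deviations.

By admissibility, the error $S_n-\mathbb ES_n-\sigma Z$ exceeds $Cbs$ in absolute value with probability at most $e^{-s}/2$, for $s\ge1$. Since $\bar\Phi(\sqrt{2s})\le e^{-s}/2$, Bernstein's inequality follows for these $s$. For $s\le1$, Cantelli's inequality gives the bound $1/(1+2s)\le e^{-s}$. ∎

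### 7.3. Occupancy counts

*Proof of Theorem 3.1.* We have $V\le\sum_j\mathbb E(f_j(Y_j)-f_j(0))^2\le4b^2n$. Thus $4b$ is admissible, with $\delta=1/2$. The quantiles of $S_n$ and $S_n'$ differ by at most $b$. Apply (7.10) and the moment comparisons of Theorem 3.4. ∎

*Proof of Corollary 3.2.* Part 1 is contained in Theorem 3.4. For $1+|x|\le c\sigma/b$, put $\Delta=B(1+|x|)^2b/\sigma$. Choose $B$ large and then $c$ small, so that $\Delta\le(1+|x|)/2$. Theorem 3.1 gives $q_{S_n}(x-\Delta)<\mathbb ES_n+\sigma x<q_{S_n}(x+\Delta)$. Hence
$$\bar\Phi(x+\Delta)\le\mathbb P\{S_n-\mathbb ES_n>\sigma x\}\le\bar\Phi(x-\Delta).$$
This proves part 3, and part 2 in this range. Outside the range, part 2 follows by monotonicity. It is trivial when $\sigma/b$ is bounded. ∎

*Proof of Theorem 3.3.* We may assume that $\sigma$ is large. Let $S_n'=K_{n,r}-\mathbb I_{\{X_{n,1}=r\}}$, with associated value $\tau'$. Put $m_j=\mathbb P\{Y_j=r\}$ and $m=\sum_{j\ge2}m_j\ge\tau'^2$. Apply (7.7) at $a=0$ and remove the truncation as above. This gives
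$$\bigl|\mathbb Ee^{iu(S_n'-m)}-e^{-u^2\tau'^2/2}\bigr|\le\frac C{\tau'}e^{-c|u|\tau'}\qquad(|u|\le c).$$
It suffices to prove, for $|u|\le\pi$, that
$$|\mathbb Ee^{iuS_n'}|\le Ce^{-cmu^2},\qquad|\mathbb Ee^{iuK_{n,r}}-\mathbb Ee^{iuS_n'}|\le C|u|e^{-cmu^2}.\tag{7.11}$$
Fourier inversion then gives the theorem with parameters $m,\tau'$. These are within $C$ of $\mathbb EK_{n,r},\sigma$, so replacing them changes the Gaussian density by at most $C/\sigma^2$.

For $|\theta|\le\pi$, let $\varphi_j=\mathbb E\exp(iu\mathbb I_{\{Y_j=r\}}+i\theta Y_j)$. We bound $1-|\varphi_j|$ from below in two ways.

First, take the triple $(r-2,r-1,r)$ if $\mu_j\le r-1$, and $(r,r+1,r+2)$ otherwise. Each of its points has probability at least $m_j/12$, and the second difference of the phase along it is $u$. Since
$$1-|\varphi_j|=\min_\omega\mathbb E\bigl[1-\cos(u\mathbb I_{\{Y_j=r\}}+\theta Y_j-\omega)\bigr],$$
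we get $1-|\varphi_j|\ge cm_ju^2$.

Second,
$$1-|\varphi_j|^2\ge\mathbb E\bigl[1-\cos(\theta(Y_j-Y_j'));\ Y_j\ne r,\ Y_j'\ne r\bigr]\ge c(1\wedge\mu_j\theta^2).$$
For large $\mu_j$, this follows from Cauchy–Schwarz and $m_j\le C/\sqrt{\mu_j}$. For bounded $\mu_j$, keep only the pair of values $(0,1)$.

Combining the two bounds,
$$\prod_{j\ge2}|\varphi_j|\le e^{-cmu^2}B(\theta),\qquad B(\theta)=\exp\bigl(-c(n-\mu_1)\min(\theta^2,1/\mu_1)\bigr).$$
Moreover, $\varphi_1=e^{\mu_1(e^{i\theta}-1)}+(e^{iu}-1)m_1e^{ir\theta}$, where the first term corresponds to $S_n'$. By inversion in $N$, (7.11) follows from
$$\int_{-\pi}^\pi(e^{-c\mu_1\theta^2}+m_1)B(\theta)\,d\theta\le C/\sqrt n.$$
Without the factor $B$, the integral is at most $C/\sqrt{\mu_1}$, which settles the case $p_1\ge1/2$. Otherwise $B(\theta)\le e^{-cn\theta^2}+e^{-cn/\mu_1}$, and $\mu_1^{-1/2}e^{-cn/\mu_1}\le C/\sqrt n$. ∎

### 7.4. Missing mass

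Minimizing separately over the linear coefficient in each urn gives
$$\tau_n^2\ge\sum_jp_j^2e^{-\mu_j}\bigl(1-(1+\mu_j)e^{-\mu_j}\bigr).\tag{7.12}$$

*Proof of Theorem 3.5.* For part 1, note that $V\le1/n$. Given $b\ge4/n$, take $\delta=1/(nb)$. For $|t-n|\le\delta n$,
$$\gamma_j(t)\le e^{-(n-2/b)p_j}\mathbb I_{\{p_j>b\}}\le1.$$
Also $\mathbb Ee^{|f_1(X_{n,1})|/b}\le2$. Thus $b_n$ is admissible, and Theorem 3.4 applies. Finally, $R_n(L_n/n)\le\vec\nu(1/n)e^{-L_n/2}\le1$, so $b_n\le L_n/n$.

For part 2, put $d=\beta+4/n$ and $m=1+\tau_n^2/d^2$. Write $M_{n,0}=M'+M''$, where $M'$ collects the urns with $p_j>d$. By (7.12),
$$\sum_{p_j>d}p_j^2e^{-\mu_j}\le2\tau_n^2.$$
Hence $\mathbb EM'\le2\tau_n^2/d$. The variance of $M'$ is at most $2\tau_n^2$ in both settings, because emptiness indicators are nonpositively correlated. The value of $\tau$ for $M''$ is therefore at most $3\tau_n$, and its summands are bounded by $d$. By Theorem 3.1, both $M''$ and $M_{n,0}$ have standard deviation at most $C(\tau_n+d)$.

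Combine the assumed upper tail of $M_{n,0}$ with the lower tail of $M''$ from Corollary 3.2. This gives $\mathbb P\{M'>Cd(m+s)\}\le2e^{-s}$. Thus, for some absolute $c_0\in(0,1]$,
$$\log\mathbb Ee^{\lambda M'}\le Cm,\qquad\lambda=c_0/d.$$

We now bound this expectation from below. With $p(A)=\sum_{j\in A}p_j$,
$$\mathbb Ee^{\lambda M'}=\sum_{A\subset\{j:\,p_j>d\}}(1-p(A))^n\prod_{j\in A}(e^{\lambda p_j}-1).$$
Let $b=Bd$ with $B\ge8/c_0$. Put $\mathcal H=\{j:p_j>b\}$ and $y_j=e^{-(n-\lambda/2)p_j}\le1$. Suppose $A\subset\mathcal H$ and $p(A)\le\lambda/(4n)$. Then $(1-p(A))^n\ge e^{-(n+\lambda/4)p(A)}$, and $e^{\lambda p_j}-1\ge e^{3\lambda p_j/4}$ for $j\in A$. The term indexed by $A$ is therefore at least $\prod_{j\in A}y_j$.

Form a random subset of $\mathcal H$ by including each $j$ independently with probability $y_j/(1+y_j)$. Its expected mass is at most $e^{-nb/2}\le1/(nb)\le\lambda/(8n)$. By Markov's inequality,
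$$\mathbb Ee^{\lambda M'}\ge\frac12\prod_{j\in\mathcal H}(1+y_j).$$
It follows that $\sum_{\mathcal H}y_j\le Cm$. For a large absolute $B$,
$$R_n(b)\le e^{2-c_0B/2}\sum_{\mathcal H}y_j\le m/B^2\le1+\tau_n^2/b^2.$$
Hence $b_n\le Bd$. ∎

### 7.5. Regular variation

*Proof of Corollary 4.1.* By (7.12),
$$n^2\tau_n^2\ge\frac12\sum_j\mu_j^4e^{-2\mu_j}=\frac34\mathbb EK_4(2n).$$
For $B\ge4$,
$$R_n(B/n)\le\sum_{\mu_j>B}e^{-\mu_j/2}\le2e^{-B/4}\mathbb EK_2(n/4).$$
Under the hypothesis, a large fixed $B$ therefore gives $b_n\le B/n$. In each of the stated regimes, $\mathbb EK_2(t)$ and $\mathbb EK_4(t)$ are asymptotic to positive multiples of one regularly varying function; see [13, 10] and [5, Section 4]. The hypothesis then holds. ∎

### 7.6. Applications and Poissonization

*Proof of Theorem 5.1.* Take $f_j(k)=\mathbb I_{\{k=1\}}/n-p_j\mathbb I_{\{k=0\}}$. Then $\mathbb ES(n)=0$, $V\le1/n$, and
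$$n^2\tau^2=\mathbb EK_1(n)\bigl(n-\mathbb EK_1(n)\bigr)/n+2\mathbb EK_2(n).$$
As in Section 7.4, $L_n/n$ is admissible. By Theorem 3.4, $n(G_{n,0}-M_{n,0})-n\tau Z$ has exponential tails at scale $CL_n$. It remains to replace $n\tau$ by $\sqrt{\hat v_n}$.

Let $(T_1,T_2,T_3)=(K_{n,1},\,n-K_{n,1},\,2K_{n,2})$, with centres
$$(m_1,m_2,m_3)=(\mathbb EK_1(n),\,n-\mathbb EK_1(n),\,2\mathbb EK_2(n)).$$
The value of $\tau^2$ associated with $T_i$ is at most $4m_i$. For $i=1,3$ this follows from $\tau^2\le V$. For $i=2$, the Poisson Poincaré inequality gives
$$\tau^2\le\operatorname{Var}(N-K_1(n))=\sum_j\operatorname{Var}(Y_j\mathbb I_{\{Y_j\ge2\}})\le4\sum_j\mu_j(1-e^{-\mu_j})=4m_2.$$

Theorem 3.1 now gives standard Gaussians $Z_i$ with $|T_i-m_i|\le2\sqrt{m_i}|Z_i|+C(1+Z_i^2)$. Hence $|\sqrt{T_i}-\sqrt{m_i}|\le C(1+|Z_i|)$. Since $\hat v_n=T_1T_2/n+T_3$, and $T_i,m_i\le n$,
$$|\sqrt{\hat v_n}-n\tau|\le\sum_i|\sqrt{T_i}-\sqrt{m_i}|\le C\sum_i(1+|Z_i|).$$
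The product of this bound with $|Z|$ has exponential tails at an absolute scale, whatever the dependence among the four Gaussians. ∎

*Proof of Proposition 6.1.* Put $r_j=\sum_{k>j}p_k$, $u_k=(1-p_k)^n$ and
$$v_n=\operatorname{Var}K(n)=\sum_ke^{-\mu_k}(1-e^{-\mu_k}).$$

Suppose the condition holds. Fix $\varepsilon\in(0,1)$, and let $J\le\sqrt n/\varepsilon$ be the number of urns with $p_j>\varepsilon/\sqrt n$. Then $J\to\infty$, and $\log(1/r_J)=o(1/p_J)=o(\sqrt n)$. Also $v_n\ge e^{-\varepsilon\sqrt n}r_J/2$. Since $\varepsilon$ is arbitrary, $v_n\ge e^{-o(\sqrt n)}$.

In either setting, the first $J$ urns contribute a term of standard deviation at most $Je^{-\varepsilon\sqrt n/2}=o(\sqrt{v_n})$. Uniformly for $k>J$,
$$u_k(1-u_k)=\bigl(1+O(\varepsilon^2)+o(1)\bigr)e^{-\mu_k}(1-e^{-\mu_k}).$$
For distinct $k,l>J$, the covariances are controlled by
$$0\le u_ku_l-(1-p_k-p_l)^n\le Cnp_kp_le^{-\mu_k-\mu_l}.$$
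By Cauchy–Schwarz, their total is at most $Cr_J\sum_k\mu_ke^{-2\mu_k}\le Cr_Jv_n=o(v_n)$. Letting $\varepsilon\to0$ proves the equivalence.

Conversely, negative correlation gives, for every $j$,
$$\operatorname{Var}K_n\le e^{-np_j^2/2}\sum_{k\le j}e^{-\mu_k}+nr_j,\qquad v_n\ge(1-e^{-\mu_j})\sum_{k\le j}e^{-\mu_k}.$$
If the support is finite, take its last index $j$. The ratio then tends to zero. Otherwise, suppose that $p_j\log(1/r_j)\ge2\varepsilon>0$ along a subsequence, and take $n=\lfloor\varepsilon/p_j^2\rfloor$. Then $\mu_j\to\infty$ and $nr_j=o(e^{-\mu_j})$. Along this subsequence, the ratio is at most $e^{-\varepsilon/2}+o(1)$. ∎

## References

1. Barbour, A.D. (2009). Univariate approximations in the infinite occupancy scheme. *ALEA* **6** 415–433.
2. Barbour, A.D. and Gnedin, A.V. (2009). Small counts in the infinite occupancy scheme. *Electron. J. Probab.* **14** 365–384.
3. Bartlett, M.S. (1938). The characteristic function of a conditional statistic. *J. London Math. Soc.* **13** 62–67.
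4. Bartroff, J. and Goldstein, L. (2012). A Berry–Esseen bound for the uniform multinomial occupancy model. arXiv:1202.0909.
5. Ben-Hamou, A., Boucheron, S. and Ohannessian, M.I. (2017). Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications. *Bernoulli* **23** 249–287.
6. Berend, D. and Kontorovich, A. (2013). On the concentration of the missing mass. *Electron. Commun. Probab.* **18**, no. 3.
7. Englund, G. (1981). A remainder term estimate for the normal approximation in classical occupancy. *Ann. Probab.* **9** 684–692.
8. Esty, W.W. (1983). A normal limit law for a nonparametric estimator of the coverage of a random sample. *Ann. Statist.* **11** 905–912.
9. Gao, F. (2013). Moderate deviations for a nonparametric estimator of sample coverage. *Ann. Statist.* **41** 641–669.
10. Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. *Probab. Surv.* **4** 146–171.
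11. Holst, L. (1972). Asymptotic normality and efficiency for certain goodness-of-fit tests. *Biometrika* **59** 137–145.
12. Hwang, H.-K. and Janson, S. (2008). Local limit theorems for finite and infinite urn models. *Ann. Probab.* **36** 992–1022.
13. Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. *J. Math. Mech.* **17** 373–401.
14. Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.
15. Laha, S. and Austern, M. (2026). A novel transport divergence with applications to strong coupling inequalities and efficient concentration inequalities. arXiv:2612.04286.
16. Mason, D.M. and Zhou, H.H. (2012). Quantile coupling inequalities and their applications. *Probab. Surv.* **9** 439–479.
17. McAllester, D. and Ortiz, L. (2003). Concentration inequalities for the missing mass and for histogram rule error. *J. Mach. Learn. Res.* **4** 895–911.
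18. Mirakhmedov, S.M. (2022). The probabilities of large deviations associated with multinomial distributions. arXiv:2205.03317.
19. Mirakhmedov, S.M. (2026). Asymptotic approximation for a certain class of statistics associated with generalized urn models. arXiv:2611.30478.
20. Morris, C. (1975). Central limit theorems for multinomial sums. *Ann. Statist.* **3** 165–188.
21. Penrose, M.D. (2009). Normal approximation for isolated balls in an urn allocation model. arXiv:0901.3493.
22. Quine, M.P. and Robinson, J. (1984). Normal approximations to sums of scores based on occupancy numbers. *Ann. Probab.* **12** 794–804.
23. Skorski, M. (2020). Revisiting concentration of missing mass. arXiv:2005.10018.
24. Vaaler, J.D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* **12** 183–216.
25. Zhang, C.-H. and Zhang, Z. (2009). Asymptotic normality of a nonparametric estimator of sample coverage. *Ann. Statist.* **37** 2582–2595.
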